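\documentclass[pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{An optimal absorbing spherical lens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A spherical shell of negative refractive material with $\varepsilon\sim\mu\sim-1/r$ forms a magnified near-field image, but absorption removes the high multipoles from it. We find the best resolution that absorption allows when the isotropic materials between object and image may be arranged in any way. For a loss parameter $\delta$, magnification $M$ and power efficiency $\eta$, the highest multipole order that can be imaged is asymptotic to $3\ln(1/\eta)/(4\delta\ln M)$ as $\delta\to0$. This is $3/2$ times the limit for all concentric lenses, the hyperlens included, and gives $9/4$ times as many image channels. The optimum is reached by a layered shell in which thin, angularly graded layers pass the field repeatedly between multipoles and restore it at the exit. The results hold for the full Maxwell equations and both polarizations.
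\end{abstract}
\maketitle

\section{Introduction}

A slab with $\varepsilon=\mu=-1$ refocuses the rays from a source \cite{veselago} and also restores its evanescent waves \cite{pendry}. Its resolution is therefore set by the quality of the material. The dependence is severe: the largest transmitted wave vector grows only as the logarithm of the inverse loss \cite{smith,podolskiy}.

A slab cannot magnify. Ramakrishna and Pendry \cite{rp} showed that a spherical shell can, provided that $\varepsilon$ and $\mu$ vary as $1/r$ and reverse sign in the shell. Their lens belongs to a family generated by coordinate transformations \cite{pr}, and rigorous results on such lenses in the lossless limit came later \cite{nguyen}. For a loss tangent $\delta$ and magnification $M$, their estimate of the highest resolved multipole is of order $\ln(1/\delta)/\ln M$.

Dividing the negative material into thin layers does much better \cite{layers}. The curved form of this stack is the hyperlens \cite{jacob,salandrino,rho}, which resolves orders proportional to $1/(\delta\ln M)$. Cang and Wang \cite{cang} have recently proved that, in symmetric structures, each angular channel has a least possible attenuation rate fixed by the loss angle, and that matched concentric layers reach it. They obtain slower decay from permittivity contrast or crystalline anisotropy. For structures that mix the channels they give collective upper bounds. Other bounds on the channels of arbitrary structures appear in Refs.~\cite{amaolo,virally}. To our knowledge, no lens has been shown to image beyond the concentric limit without the help of contrast or anisotropy, and the best resolution over all geometries has not been determined.

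Here we construct such a lens and show that it is asymptotically optimal. A concentric lens transmits coarse detail more strongly than is needed to resolve it. If each detail travels part of the way in a low multipole and part of the way in a high one, this surplus is shared out. The principle is familiar from mode scrambling in optical fibres \cite{ho,vijay}. A lens must also undo the scrambling, and must do both with absorbing materials, within a fixed thickness, for a number of modes that diverges as $\delta\to0$. For this we adapt coherent averaging \cite{waugh} and ensemble control \cite{khaneja} from magnetic resonance.

Section II sets out the problem and derives the upper bounds. These are the counterparts, for our materials, of the bounds in Ref.~\cite{cang}, and the determinant argument is that of Li and Wang \cite{liwang}. Section III contains the main new result, the lens that attains the general bound. Section IV treats the near-field limit, where no magnetic response is needed, and Section V concludes.

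\section{An absorbing spherical lens}

Let the object lie on the sphere $r=a_1$ and the image on $r=a_2=Ma_1$. Put $s=\ln(r/a_1)$ and $D=\ln M$, and let $\mathbf n=\mathbf r/r$. Between the spheres we write
\begin{equation}
\varepsilon=\frac{\alpha}{r}\,z_\varepsilon(s,\mathbf n),\qquad
\mu=\frac{\beta}{r}\,z_\mu(s,\mathbf n),\qquad
k=\frac{\omega}{c}\sqrt{\alpha\beta},
\end{equation}
with constants $\alpha,\beta>0$ and time dependence $e^{-i\omega t}$. The lens of Ref.~\cite{rp} has $z_\varepsilon=z_\mu=\pm1$. We call the shell \emph{admissible} if $z_\varepsilon$ and $z_\mu$ are measurable functions which everywhere satisfy
\begin{equation}
\operatorname{Im}z\ge\delta,\qquad \operatorname{Im}w\ge\delta,\qquad\text{where } w=-1/z .
\label{adm}
\end{equation}
These conditions set a minimum absorption for a given field and for a given flux density. Any finite set of absorbing values of $z$ obeys them for some $\delta\in(0,1)$. Both are equalities for
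\begin{equation}
z_\pm=\pm\sqrt{1-\delta^2}+i\delta ,
\end{equation}
the absorbing versions of $z=\pm1$. The shell is \emph{concentric} if $z_\varepsilon$ and $z_\mu$ depend on $s$ alone.

Define the tangential fields $\mathbf e=\sqrt{\varepsilon_0\alpha}\,r\mathbf E_t$ and $\mathbf g=\sqrt{\mu_0\beta}\,r\mathbf H\times\mathbf n$. Eliminating the radial components from Maxwell's equations gives
\begin{equation}
\mathbf e'=iZ\mathbf g,\quad \mathbf g'=iY\mathbf e,\qquad
Z=kz_\mu+\frac1k\operatorname{div}^*w_\varepsilon\operatorname{div},\quad
Y=kz_\varepsilon+\frac1k\operatorname{curl}^*w_\mu\operatorname{curl}.
\label{ZY}
\end{equation}
Here a prime is $\partial/\partial s$, div and curl are the scalar-valued operators on the unit sphere, and a star is the adjoint. Inner products are those of $L^2$ on the unit sphere, antilinear in the first argument.

Let $Z_0$ and $Y_0$ be these operators with all four coefficients replaced by 1, and put
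\begin{equation}
\kappa_l=\sqrt{k^2+l(l+1)} .
\end{equation}
On the TM harmonics $\nabla Y_{lm}/\sqrt{l(l+1)}$ we have $Z_0=\kappa_l^2/k$ and $Y_0=k$. On the TE harmonics $\mathbf n\times\nabla Y_{lm}/\sqrt{l(l+1)}$ the two values are exchanged. Hence $Z_0Y_0=\kappa^2$, where $\kappa$ multiplies order $l$ by $\kappa_l$. In terms of $u=(Y_0/\kappa)^{1/2}\mathbf e$ and $v=i(Z_0/\kappa)^{1/2}\mathbf g$,
\begin{equation}
u'=\kappa^{1/2}\mathcal Z\kappa^{1/2}v,\qquad
v'=-\kappa^{1/2}\mathcal Y\kappa^{1/2}u ,
\label{sys}
\end{equation}
with $\mathcal Z=Z_0^{-1/2}ZZ_0^{-1/2}$ and $\mathcal Y=Y_0^{-1/2}YY_0^{-1/2}$. These two operators are linear in the coefficients $(z_\varepsilon,w_\varepsilon,z_\mu,w_\mu)$, and their norms are at most the largest modulus of a coefficient. By Eqn.~(\ref{adm}), $\operatorname{Im}\mathcal Z\ge\delta$ and $\operatorname{Im}\mathcal Y\ge\delta$.

We abbreviate Eqn.~(\ref{sys}) as $\Psi'=\mathcal A\Psi$, with $\Psi=(u,v)$. For fields of finite energy, $\kappa^{1/2}\Psi$ and $\kappa^{-1/2}\Psi'$ are square integrable in $s$. Then $\Psi$ is continuous in $s$ and inner products obey the product rule.

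Introduce the outgoing and incoming amplitudes $\psi_\pm=(u\mp iv)/2$. Up to a constant factor, the outward power is
\begin{equation}
P=\operatorname{Re}\langle\mathbf e,\mathbf g\rangle=\operatorname{Im}\langle u,v\rangle=\|\psi_+\|^2-\|\psi_-\|^2 ,
\end{equation}
and Eqn.~(\ref{sys}) gives
\begin{equation}
P'\le-\delta\|\kappa^{1/2}\Psi\|^2=-2\delta\left(\|\kappa^{1/2}\psi_+\|^2+\|\kappa^{1/2}\psi_-\|^2\right).
\label{loss}
\end{equation}

There are $n=2N(N+2)$ multipoles with $1\le l\le N$. We say that a shell \emph{passes order $N$ with efficiency $\eta\in(0,1)$} if Eqn.~(\ref{sys}) has an $n$-dimensional space of solutions whose nonzero members all satisfy $P(D)\ge\eta P(0)>0$. Any lens that delivers a fraction $\eta$ of the admitted power for every object made of these multipoles must have this property, whatever the source and detector.

Take a basis of such a space. Let $G$, $G_+$ and $K$ be the matrices of the forms $P$, $\|\psi_+\|^2$ and $\|\kappa^{1/2}\psi_+\|^2$. Since $P$ decreases and $P(D)>0$, we have $0<G\le G_+$ for all $s$. By Eqn.~(\ref{loss}),
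\begin{equation}
-(\ln\det G)'\ge2\delta\operatorname{tr}(G^{-1}K)\ge2\delta\operatorname{tr}(G_+^{-1}K).
\end{equation}
The last trace is that of $\kappa$ over an $n$-dimensional subspace. It is at least the sum of the $n$ lowest eigenvalues of $\kappa$, which is
\begin{equation}
2\sum_{l=1}^N(2l+1)\kappa_l>2\sum_{l=1}^N(2l+1)l=\frac{N(N+1)(4N+5)}{3}>\frac{2N}{3}\,n .
\end{equation}
We integrate and use $\det G(D)\ge\eta^n\det G(0)$. Every admissible shell therefore obeys
\begin{equation}
N<\frac{3\ln(1/\eta)}{4\delta\ln M}.
\label{all}
\end{equation}

In a concentric shell each order $l$ solves Eqn.~(\ref{sys}) separately and carries its own power $P_l$. By counting dimensions, our space contains a nonzero field for which $\psi_+(0)$ has no component with $l<N$. For these orders $P_l(0)\le0$, so $P_l\le0$ throughout and $P_l'\le0\le-2\delta\kappa_NP_l$. For $l\ge N$, Eqn.~(\ref{loss}) gives $P_l'\le-2\delta\kappa_NP_l$ directly. Summing over $l$ yields $\eta\le e^{-2\delta D\kappa_N}$. Every concentric admissible shell therefore obeys
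\begin{equation}
N<\frac{\ln(1/\eta)}{2\delta\ln M}.
\label{conc}
\end{equation}

\section{The mode-mixing spherical lens}

We now show that the whole gap between Eqns.~(\ref{conc}) and (\ref{all}) can be used. Fix $k$, $D$ and a number $\tau>0$, and put
\begin{equation}
\delta=\frac{\tau}{ND},\qquad \lambda=\frac{\kappa}{N},\qquad N\to\infty .
\end{equation}
Let $\Pi$ be the projection on the multipoles with $\lambda_l\le2$. We call its range the band.

A fine stack of $z_+$ and $z_-$ in equal parts has all four mean coefficients equal to $i\delta$. We call it a \emph{spacer}. In a spacer $\psi_\pm'=\mp\delta\kappa\psi_\pm$, so a shell filled with it transmits the amplitude $e^{-\tau\lambda}$. Our aim is to replace $\lambda$ here by a function that barely exceeds $2/3$ for any $l\le N$.

\subsection{Fields in a finely layered shell}

We illuminate the shell with $\psi_+(0)=\phi$ and use a matched detector, $\psi_-(D)=0$. The spacer continued outwards is such a detector. Eliminating $v$, the problem is to satisfy, for every test function $u_1$,
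\begin{multline}
\int_0^D\left[\langle\kappa^{1/2}u_1,\mathcal Y\kappa^{1/2}u\rangle-\langle\kappa^{-1/2}u_1',\mathcal Z^{-1}\kappa^{-1/2}u'\rangle\right]ds\\
+i\langle u_1(0),u(0)\rangle+i\langle u_1(D),u(D)\rangle=2i\langle u_1(0),\phi\rangle .
\end{multline}
The imaginary part of this form is coercive, because $\operatorname{Im}(-\mathcal Z^{-1})\ge\delta/\|\mathcal Z\|^2$. The Lax--Milgram theorem gives a unique solution.

Let $\tilde\Psi$ be a continuous trial field with the same boundary data, and let $\rho=\tilde\Psi'-\mathcal A\tilde\Psi$ be its residual. The power carried by $\Delta=\tilde\Psi-\Psi$ satisfies
\begin{equation}
P_\Delta'\le-\delta\|\kappa^{1/2}\Delta\|^2+\|\kappa^{1/2}\Delta\|\,\|\kappa^{-1/2}\rho\|\le\frac{\|\kappa^{-1/2}\rho\|^2}{4\delta}.
\end{equation}
Integration gives
\begin{equation}
\|\tilde\psi_+(D)-\psi_+(D)\|^2+\|\tilde\psi_-(0)-\psi_-(0)\|^2\le\frac1{4\delta}\int_0^D\|\kappa^{-1/2}\rho\|^2ds .
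\label{stab}
\end{equation}
This estimate accounts for all multipoles of the exact field, however high.

It also allows us to design with mean coefficients. Suppose a slice of the shell consists of a whole number of periods of thickness $d$. Each period is made of the same finitely many admissible sublayers, smooth in $\mathbf n$. Let $\bar{\mathcal A}$ be the mean of $\mathcal A$ over a period. Let $\tilde\Psi$ be piecewise smooth in $s$ and contain finitely many multipoles.

The operator $\mathcal N(s)=\int^s(\mathcal A-\bar{\mathcal A})\,ds$, integrated from the start of the slice, vanishes at both ends and is $O(d)$ on smooth fields. The field $(1+\mathcal N)\tilde\Psi$ has the same end values as $\tilde\Psi$, and its residual is
\begin{equation}
(\tilde\Psi'-\bar{\mathcal A}\tilde\Psi)+\mathcal N\tilde\Psi'-\mathcal A\mathcal N\tilde\Psi .
\end{equation}
The last two terms are $O(d)$. We may thus use $\bar{\mathcal A}$ in Eqn.~(\ref{stab}) with as small an extra error as we please, by choosing $d$ last.

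We shall need mean coefficients other than those of the spacer. Fix $\zeta\in(1,1.2)$ and take four sublayers of equal thickness, with real values $z=1+d_1,\ \zeta+d_2,\ -1,\ -\zeta$. The means $(\bar z,\bar w)$ vanish at $d_1=d_2=0$, where their Jacobian with respect to $(d_1,d_2)$ is $(\zeta^{-2}-1)/16\neq0$. By the inverse function theorem there is a $c_0>0$ such that all real means of modulus at most $c_0$ are obtained smoothly, with $1/2\le z^2\le3/2$.

Adding $2i\delta$ to each $z$ makes it admissible once $\delta^2\le1/8$, and changes the means by $O(\delta)$. We do this independently for $\varepsilon$ and $\mu$. Hence any four smooth real functions of $\mathbf n$ bounded by $c_0$ are, to within $O(\delta)$, the mean coefficients of an admissible slice.

\subsection{Sharing the attenuation among the multipoles}

We identify the TM harmonic and the TE harmonic of indices $l,m$ with $Y_{lm}$, so that operators on scalar functions act on each polarization. Take $0<\gamma<1/4$ and a smooth function $\chi$ with $0\le\chi\le1$, equal to 1 on $[\gamma,1+\gamma]$ and to 0 outside $[\gamma/2,1+2\gamma]$. The mixing will be done by the unitary operators
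\begin{equation}
e^{itA},\qquad A=\chi(\lambda)\,p\,\chi(\lambda),\qquad p=\cos(N\mathbf q\cdot\mathbf n)\ \text{ or }\ \sin(N\mathbf q\cdot\mathbf n),
\label{kick}
\end{equation}
where $t\in\mathbb R$ and $\mathbf q\in\mathbb R^3$ do not depend on $N$. They preserve the band, on which we take all norms in this subsection.

Write $I[F]=\int_0^2 2\lambda F(\lambda)\,d\lambda$. For a step $0<h<1$, define functions on $[0,2]$ by
\begin{equation}
f_0=\lambda,\qquad f_{j+1}=f_j+h\chi^2(m_j-f_j),\qquad m_j=I[\chi^2f_j]/I[\chi^2].
\label{rec}
\end{equation}
Each step is a convex combination, so $0\le f_j\le2$. Each increment vanishes beyond $1+2\gamma$ and has $I[f_{j+1}-f_j]=0$. Therefore $\int_0^{1+2\gamma}2\lambda f_j\,d\lambda=\frac23(1+2\gamma)^3$ for every $j$. Since $I[\chi^2]\ge1+2\gamma$,
\begin{equation}
m_j\le m_*=\tfrac23(1+2\gamma)^2,\qquad f_{j+1}-m_*\le(1-h\chi^2)(f_j-m_*).
\end{equation}
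For $\lambda\le\gamma$ we have $f_0<m_*$, and on $[\gamma,1+\gamma]$ we have $\chi=1$ and $f_0-m_*<1$. After $J$ steps, then,
\begin{equation}
f_J\le m_*+e^{-hJ}\qquad\text{on }[0,1+\gamma].
\label{fJ}
\end{equation}

The operators (\ref{kick}) can imitate this recursion. Let $Q>1$. Appendix 1 provides a finite probability distribution of vectors $\mathbf q$, independent of $N$, such that
\begin{equation}
\overline{\Pi\,pF(\lambda)p\,\Pi}=\frac{I[F]}{4Q^2}\,\Pi+O(Q^{-4})
\label{white}
\end{equation}
for large $N$ and for $F=\chi^2,\chi^2f_0,\dots,\chi^2f_J$. The bar is the mean over $\mathbf q$ and over the two choices of $p$, and the implied constant is absolute.

Let $\Phi(X)$ be the mean of $e^{\mp itA}Xe^{\pm itA}$ over these choices and over the sign. The odd powers of $t$ cancel and $\|A\|\le1$, so
\begin{equation}
\Phi(X)=X+t^2\,\overline{\left(AXA-\tfrac12A^2X-\tfrac12XA^2\right)}+O(t^4\|X\|).
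\end{equation}
With $t^2=4Q^2h/I[\chi^2]$, Eqns.~(\ref{rec}) and (\ref{white}) give
\begin{equation}
\Phi(f_j(\lambda))=f_{j+1}(\lambda)+O(hQ^{-2}+h^2Q^4).
\end{equation}
Since $\Phi$ does not increase norms, these errors at worst add:
\begin{equation}
\|\Phi^J(\lambda)-f_J(\lambda)\|=O\!\left(hJ\,[Q^{-2}+hQ^4]\right).
\end{equation}
We first take $\gamma$ small and the product $hJ$ large in Eqn.~(\ref{fJ}). We then take $Q$ large, and finally $h$ small with $hJ$ fixed.

Expanding $\Phi^J$, we have shown the following. \emph{For any $\sigma_1>0$ there are positive weights $\pi_1,\dots,\pi_b$ of sum 1, finite products $U_1,\dots,U_b$ of the operators (\ref{kick}), and a function $f\ge0$, such that for large $N$}
\begin{equation}
\Big\|\sum_i\pi_iU_i^*\lambda U_i-f(\lambda)\Big\|\le\sigma_1,\qquad f(\lambda_l)\le\tfrac23+\sigma_1\quad(l\le N).
\label{avg}
\end{equation}
The weights, the function $f$ and the numbers of factors do not depend on $N$. By appending the identity with a small weight we may also suppose that $U_b=1$.

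\subsection{Possibility of thin mixers}

We must next build the operators (\ref{kick}) from layers so thin that they absorb almost nothing. In this subsection we omit the $O(\delta)$ parts of the mean coefficients, which are restored in the next.

Consider a slice of thickness $|t|/(c_0N)$ in $s$, and set to zero all mean coefficients that are not named. In each of the four cases below, one of $\mathcal Z$ and $\mathcal Y$ vanishes, so Eqn.~(\ref{sys}) integrates exactly. With $\pm$ the sign of $t$,
\begin{equation}
\begin{array}{lll}
\bar z_\mu=\bar w_\varepsilon=\pm c_0:&\quad u\to u+t\lambda v,&\\[2pt]
\bar z_\varepsilon=\bar w_\mu=\mp c_0:&\quad v\to v+t\lambda u,&\\[2pt]
\bar w_\varepsilon=\pm c_0\,p(\mathbf n):&\quad u\to u+tBv&\quad\text{(TM only)},\\[2pt]
\bar w_\mu=\mp c_0\,p(\mathbf n):&\quad v\to v+tBu&\quad\text{(TE only)}.
\end{array}
\label{elem}
\end{equation}
Here $p$ is real with $|p|\le1$, $B=\lambda^{1/2}\theta\,p\,\theta\lambda^{1/2}$, and $\theta_l=\sqrt{l(l+1)}/\kappa_l$. A larger bound on $p$ can be absorbed in $t$. We call the first two slices \emph{uniform} and the last two \emph{masks}. A mask leaves the other polarization unchanged. A \emph{mixer} is a finite sequence of these slices, whose number and strengths $t$ do not depend on $N$. Its thickness is $O(1/N)$.

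By a \emph{filter} we mean an operator $\exp X(\lambda)$ on the pair $(u,v)$, where $X$ is a real, traceless, continuous $2\times2$ matrix function with compact support in $(0,\infty)$. Appendix 2 shows that for any $R,\sigma_0>0$ there is a finite product $S(\lambda)$ of uniform slices with
\begin{equation}
\|S(\lambda)-\exp X(\lambda)\|\le\sigma_0\lambda\qquad(0\le\lambda\le R).
\label{filter}
\end{equation}
For the moment we use exact filters.

In the masks we use the Taylor polynomial $p_N$, of degree $\lceil3N|\mathbf q|\rceil$, of the cosine or sine in Eqn.~(\ref{kick}). It is exact for $\mathbf q=0$, and otherwise its error is at most $(e/3)^{3N|\mathbf q|}$. Moreover $\theta\to1$ uniformly on the support of $\chi$. Hence $A_N=\chi\theta p_N\theta\chi$ satisfies $\|A_N-A\|\to0$.

Conjugating a TM mask by the filter $\operatorname{diag}(\Lambda,\Lambda^{-1})$ replaces $B$ with $\Lambda B\Lambda$. Take $\Lambda=1\pm\Lambda_1$, where $\Lambda_1=c_1\chi\lambda^{-1/2}$ and $c_1>0$ is small enough that $|\Lambda_1|\le1/2$. Successive changes of $u$ at fixed $v$ add, and
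\begin{equation}
(1+\Lambda_1)B(1+\Lambda_1)+(1-\Lambda_1)B(1-\Lambda_1)-2B=2c_1^2A_N .
\end{equation}
Three masks and their filters therefore give exactly $u\to u+tA_Nv$ on the TM fields, for any real $t$.

Conjugation by a filter that rotates $(u,v)$ through a right angle on the support of $\chi$ gives $v\to v-tA_Nu$. The TE masks yield the same two operations on the TE fields. Alternating the two operations in small steps, the Lie--Trotter formula then approximates
\begin{equation}
\exp\left[t\begin{pmatrix}0&A\\-A&0\end{pmatrix}\right].
\label{rot}
\end{equation}
The number of steps needed does not depend on $N$, because $\|A_N\|$ is bounded. The error lies in the multipoles with $\gamma/2\le\lambda\le2$. The operator (\ref{rot}) keeps an outgoing field outgoing and multiplies $\psi_+$ by $e^{itA}$.

It remains to replace the filters by uniform slices. The number of masks is now fixed. Each raises $l$ by at most a constant times $N$, while filters and uniform slices preserve $l$. A field that starts in the band thus stays within $\lambda\le R$, where $R$ depends neither on $N$ nor on the accuracy of the replacement.

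On this range every factor $S$, and also $\lambda^{-1/2}S\lambda^{1/2}$, is bounded uniformly in $N$ and in $\sigma_0\le1$. For a mask this follows from $\lambda^{-1/2}B\lambda^{1/2}=\theta p_N\theta\lambda$. By Eqn.~(\ref{filter}), the error of one filter multiplied by $\lambda^{-1/2}$ has norm at most $\sigma_0\sqrt R$. Replacing the filters one at a time, the total error is $O(\sigma_0)$, even after multiplication on the left by $\lambda^{\pm1/2}$.

We conclude as follows. \emph{For any finite product $\mathcal V$ of operators (\ref{rot}) and any $\sigma_2>0$, there is a mixer whose transfer operator $\mathcal C$ satisfies, for large $N$,}
\begin{equation}
\|\lambda^{\pm1/2}(\mathcal C-\mathcal V)\Pi\|\le\sigma_2 .
\label{mix}
\end{equation}
\emph{Inside the mixer, a field that enters in the band stays in a bounded range of $\lambda$ and grows by at most a bounded factor, uniformly in $N$.}

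\subsection{Effects of dissipation and the image}

The lens consists of $\nu$ identical rounds. In each round, for $i=1,\dots,b$, we place a mixer for $U_iU_{i-1}^*$ followed by a spacer of thickness $D\pi_i/\nu$. Here $U_0=U_b=1$. The spacers are shortened by a common factor $1-O(1/N)$ to make room for the mixers.

With ideal mixers, an outgoing field in the band would be multiplied by
\begin{equation}
W=\Big[\prod_iU_i^*e^{-\tau\pi_i\lambda/\nu}U_i\Big]^\nu+O(1/N)
=e^{-\tau f(\lambda)}+O(\tau\sigma_1)+O(1/\nu)+O(1/N).
\label{W}
\end{equation}
We have used the Lie--Trotter formula for operators of norm at most 2, then Eqn.~(\ref{avg}) and the inequality $\|e^{-X_1}-e^{-X_2}\|\le\|X_1-X_2\|$ for $X_1,X_2\ge0$. We now fix $\sigma_1$ small and then $\nu$ large. This fixes the number of spacers and a lower bound on their thicknesses.

To compare the real lens with this ideal one, take $\phi$ in the band and build a trial field. It enters each mixer as the ideal outgoing field, whose amplitude has norm at most $\|\phi\|$. Inside the mixer it follows the lossless equations that gave Eqn.~(\ref{elem}). At the exit it differs from the ideal field by some $\xi$, and Eqn.~(\ref{mix}) gives $\|\lambda^{\pm1/2}\xi\|\le\sqrt2\,\sigma_2\|\phi\|$.

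In the following spacer, $s_0\le s\le s_0+\ell$, we take the ideal field plus $[1-(s-s_0)/\ell]\,\xi$. The trial field is then continuous. It is purely outgoing at both ends of the lens, with amplitudes $\phi$ and $W\phi$.

In a spacer its residual obeys
\begin{equation}
\|\kappa^{-1/2}\rho\|\le N^{-1/2}\left(\ell^{-1}\|\lambda^{-1/2}\xi\|+\delta N\|\lambda^{1/2}\xi\|\right).
\end{equation}
Since $\delta N=\tau/D$, the spacers contribute $O(\sigma_2^2)\|\phi\|^2$ to the right side of Eqn.~(\ref{stab}). The constant does not depend on the choice of mixers. We now fix $\sigma_2$ small, and with it the mixers.

In a mixer the residual comes only from the $O(\delta)$ parts of the coefficients, so $\|\kappa^{-1/2}\rho\|^2=O(\delta^2N)\|\phi\|^2$. The mixers have total thickness $O(1/N)$. They therefore contribute $O(\delta)\|\phi\|^2$, which vanishes as $N\to\infty$. Finally, for each large $N$ we choose the sublayer periods small, as in Section III\,A.

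Equations (\ref{stab}), (\ref{avg}) and (\ref{W}) now give the main result, with $T_l=e^{-\tau f(\lambda_l)}$.

\medskip
\emph{Fix $k>0$, $M>1$, $\tau>0$ and a tolerance $\sigma>0$. For all large $N$ there is an admissible shell with $\delta=\tau/(N\ln M)$, made of finitely many isotropic layers, with the following property. For every incident field $\phi=\sum_{l\le N}\phi_l$, with $\phi_l$ of order $l$ and of any polarization,}
\begin{equation}
\Big\|\psi_+(D)-\sum_{l\le N}T_l\phi_l\Big\|\le\sigma\|\phi\|,\qquad
\|\psi_-(0)\|\le\sigma\|\phi\|,\qquad
e^{-2\tau/3}-\sigma\le T_l\le1 .
\label{main}
\end{equation}
\medskip

The numbers $T_l$ are positive and depend on neither $m$ nor the polarization. To within the tolerance, the lens does not reflect, and the tangential fields $r\mathbf E$ and $r\mathbf H$ on the outer sphere repeat those on the inner sphere with weights $T_l$. The output is thus a direct image, magnified $M$ times, and needs no unscrambling.

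The solutions in Eqn.~(\ref{main}) have $P(0)\le\|\phi\|^2$ and, for small $\sigma$, $P(D)\ge(e^{-2\tau/3}-2\sigma)^2\|\phi\|^2$. For any $\tau<\frac34\ln(1/\eta)$ we can therefore pass order $N$ with efficiency $\eta$. For a prescribed small $\delta$ we take $N=\lfloor\tau/(\delta D)\rfloor$, since a shell admissible for a larger $\delta$ is admissible for a smaller one. The plain spacer does the same for any $\tau<\frac12\ln(1/\eta)$.

Together with Eqns.~(\ref{all}) and (\ref{conc}), this determines the highest order that can be passed. As $\delta\to0$ with $k$, $M$ and $\eta$ fixed,
\begin{equation}
\boxed{\;l_{\max}\sim\frac{3\ln(1/\eta)}{4\delta\ln M}\quad\text{(all shells)},\qquad
l_{\max}\sim\frac{\ln(1/\eta)}{2\delta\ln M}\quad\text{(concentric shells)}.\;}
\label{law}
\end{equation}

Two features of this result deserve comment. First, the gain owes nothing to material contrast. The number $\zeta$ may be taken arbitrarily close to 1, and $d_1,d_2$ arbitrarily small, so that every constituent has $|z|$ as near to 1 as we wish. Second, there is no conflict with collective bounds on the transmitted information \cite{cang}. The fine details gain at the expense of the coarse ones, and the factor $2/3$ is simply the limiting mean of $l/N$ over the multipoles with $l\le N$.

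\section{The near-field lens}

When the lens is much smaller than a wavelength, the TM fields derive from a potential $V$ and $\mu$ plays no part. With $\varepsilon=\alpha z/r$, the potential obeys $(zV')'+\operatorname{div}(z\nabla V)=0$. Put $\jmath=-zV'$, which has zero mean on every sphere if the source is neutral. Then $V'=w\jmath$ and $\jmath'=\operatorname{div}(z\nabla V)$.

Let $\Pi_0$ remove the angular mean, and set $\kappa_l=\sqrt{l(l+1)}$, $u=\kappa^{1/2}\Pi_0V$ and $v=\kappa^{-1/2}\jmath$. We recover Eqn.~(\ref{sys}), with
\begin{equation}
\mathcal Z=\Pi_0w\Pi_0,\qquad \mathcal Y=\kappa^{-1}\nabla^*z\nabla\kappa^{-1}.
\end{equation}
Both operators again have imaginary part at least $\delta$, and the first three slices of Eqn.~(\ref{elem}) are available with $\theta=1$. Equations (\ref{main}) and (\ref{law}) therefore hold in electrostatics for a non-magnetic lens, now with $N(N+2)$ channels.

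In this limit $V$ is unchanged if all permittivities are multiplied by a common phase $e^{-i\vartheta}$. Choose $\vartheta=\arcsin\delta$. By Eqn.~(\ref{adm}), every admissible $z$ has $\vartheta\le\arg z\le\pi-\vartheta$, so all the materials remain passive. The spacers become a lossless dielectric alternating with a metal of loss angle $2\vartheta$, and $P$ becomes the rotated flux of Ref.~\cite{cang}.

For these materials the channel-by-channel limit of Ref.~\cite{cang} is a transmission of order $M^{-2l/G_{\rm mat}}$, with $G_{\rm mat}=1/\sin\vartheta$. Equation (\ref{main}) gives $T_l^2\ge M^{-4N/(3G_{\rm mat})}$ for all $l\le N$, up to the tolerance. At the finest resolved detail, the lens thus performs like an optimal concentric one with a figure of merit $\frac32G_{\rm mat}$.

\section{Conclusions}

We have determined, to leading order in small absorption, the resolution of the best magnifying spherical lens made from the materials of Eqn.~(\ref{adm}). The original negative shell resolves a number of orders that is logarithmic in $1/\delta$, and the best concentric lens resolves $\ln(1/\eta)/(2\delta\ln M)$. Giving up spherical symmetry in a vanishing fraction of the thickness raises the latter by a factor $3/2$, and no arrangement of these materials does better. At the same resolution, a concentric lens would have an efficiency of about $\eta^{3/2}$ at best.

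The result is asymptotic and concerns a single frequency. The object and image lie on the surfaces of the lens, and the construction uses a matched detector. We have not estimated the number of layers, which our proof makes very large, or how small $\delta$ must be for a given tolerance. How much of the gain survives with only a few masks remains open.

\section*{Appendix 1: The average over the masks}

Let $F$ be a Lipschitz function with $|F|\le2$, supported in $[\gamma/2,2]$. The kernel of $F(\lambda)$ is $\sum_{l'}(2l'+1)F(\lambda_{l'})P_{l'}(y)/4\pi$, where $y=\mathbf n\cdot\mathbf n'$ and $P_l$ now denotes a Legendre polynomial. Averaging $pF(\lambda)p$ over the cosine and sine multiplies this kernel by $\frac12\cos[N\mathbf q\cdot(\mathbf n-\mathbf n')]$.

First let $\mathbf q$ be a centred Gaussian with variance $Q^2$ in each component. The mean of this factor is $\frac12e^{-N^2Q^2(1-y)}$. The averaged operator is then rotation invariant, and its eigenvalue on order $l$ is
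\begin{equation}
\frac14\sum_{l'}(2l'+1)F(\lambda_{l'})\int_{-1}^1P_l(y)P_{l'}(y)\,e^{-N^2Q^2(1-y)}dy .
\end{equation}
We have $|P_l|\le1$ and $|1-P_l(y)|\le\frac12l(l+1)(1-y)$. For $l,l'$ in the band this gives $|1-P_lP_{l'}|\le4N^2(1-y)$. The integral is therefore $(NQ)^{-2}[1+O(Q^{-2})]$. Since $N^{-2}\sum_{l'}(2l'+1)F(\lambda_{l'})\to I[F]$, Eqn.~(\ref{white}) holds for the Gaussian.

To make the distribution finite, note that the mean over the cosine and sine at fixed $\mathbf q$ is
\begin{equation}
\tfrac14\sum_\pm e^{\mp iN\mathbf q\cdot\mathbf n}F(\lambda)\,e^{\pm iN\mathbf q\cdot\mathbf n}.
\label{conj}
\end{equation}
Its derivative with respect to $q_a$ has norm at most $\frac12N\|[F(\lambda),n_a]\|$. Multiplication by $n_a$ is the sum of a part raising $l$ by one and a part lowering it by one, each of norm at most 1. Also $\lambda_{l+1}-\lambda_l\le2/N$. Hence $N\|[F(\lambda),n_a]\|$ is at most four times the Lipschitz constant of $F$.

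The operator (\ref{conj}) is thus bounded and Lipschitz in $\mathbf q$, uniformly in $N$. For any finite set of functions $F$, we can truncate the Gaussian and move its weight to a finite grid, independent of $N$, with an error below $Q^{-4}$. This proves Eqn.~(\ref{white}).

\section*{Appendix 2: Filters from uniform slices}

We use the polynomial method of ensemble control \cite{khaneja}, with a weighted norm. The real $2\times2$ matrix functions on $[0,R]$ for which $X(\lambda)/\lambda$ is continuous form a Banach algebra with norm $R\sup\|X(\lambda)\|/\lambda$. We adjoin a unit to it. Let $\mathfrak g$ be the set of $X$ such that, for every real $t$, $e^{tX}$ is a limit in this norm of finite products of uniform slices. The formulas
\begin{equation}
e^{X_1+X_2}=\lim_{j\to\infty}\left(e^{X_1/j}e^{X_2/j}\right)^j,\qquad
e^{[X_1,X_2]}=\lim_{j\to\infty}\left(e^{X_1/j}e^{X_2/j}e^{-X_1/j}e^{-X_2/j}\right)^{j^2}
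\end{equation}
show that $\mathfrak g$ is a closed Lie algebra. Put
\begin{equation}
E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad E_0=[E_+,E_-],
\end{equation}
so that $[E_0,E_\pm]=\pm2E_\pm$. By Eqn.~(\ref{elem}), $\mathfrak g$ contains $\lambda E_\pm$. By induction it contains $\lambda^{2j+1}E_\pm$ and $\lambda^{2j+2}E_0$ for all $j\ge0$.

The generator of a filter is $X=x_+E_++x_-E_-+x_0E_0$, with continuous coefficients that vanish near $\lambda=0$. The functions $x_\pm/\lambda$ and $x_0/\lambda^2$ are continuous functions of $\lambda^2$. By the Weierstrass theorem they are uniform limits of polynomials in $\lambda^2$. Hence $X\in\mathfrak g$, which is Eqn.~(\ref{filter}).

\end{document}
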